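# A Fast Cut-Strategy for Constant-Hop Expanders with Constant Congestion Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a cut-strategy that runs in time $n^{1+O(\epsilon)}$ and finishes the cut-matching game within $O(1/\epsilon)$ iterations. It produces a graph of maximum degree $\Delta=n^{O(\epsilon)}$ that routes every unit-demand along $O(1/\epsilon^2)$-hop paths with congestion $O(1/\epsilon^2)/\Delta$.

The strategy of Haeupler ⓡ Huebotter ⓡ Ghaffari guarantees $O(s/\epsilon^3)$ hops and congestion $n^{O(\epsilon)}$. It needs hop-constrained expander decompositions with length slack $s$, and the known close-to-linear-time algorithms for these have $s=\exp(\mathrm{poly}(1/\epsilon))$. Our strategy is randomized and uses neither decompositions nor recursion.

We also prove that the number of iterations is optimal, and that the quadratic hop-length is optimal, up to a factor $\log^2(1/\epsilon)$, for routing by lazy random walks. Whether other routings can achieve $O(1/\epsilon)$ hops remains open.

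## 1 Introduction

This paper improves the hop-length, congestion, and running time of the cut-matching game for constant-hop expanders [HHG25]. Readers who know that work can start at Section 1.3.

### 1.1 Cut-Matching Games

In the game of Khandekar, Rao and Vazirani [KRV09], a cut player repeatedly names a bisection of $n$ vertices, and an adversary answers with a perfect matching across it. The cut player wants the union of the matchings to expand. If the adversary is implemented by flow computations in a host graph, a cut-strategy either finds a sparse cut in the host or embeds an expander into it.

**Prior Results on Cut-Matching Games.** The near-linear-time strategies of [KRV09, OSVV08] take $O(\log^2 n)$ rounds. Khandekar, Khot, Orecchia and Vishnoi [KKOV07] used an entropy potential to show that $O(\log n)$ rounds suffice for an inefficient cut player. Recently, Spalding-Jamieson [Spa26] matched Sherman's bound [She09] on the spectral gap that a cut player can force, and Vaughn [Vau26] gave a near-linear-time cut player with $O(\log n)$ rounds for computing expander decompositions. None of these strategies guarantees routing paths of sub-logarithmic length.

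### 1.2 Constant-Hop Expanders

Hop-constrained expanders [HRG22] control the length of routing paths separately from their congestion. To build them, Haeupler ⓡ Huebotter ⓡ Ghaffari [HHG25] let the cut player present many pairs of disjoint sets in one iteration. For $\epsilon\ge \log\log n/\log n$, their strategy takes $O(1/\epsilon)$ iterations, and its number of cuts, degree, and congestion are $n^{O(\epsilon)}$.

Their hop-length is $O(s/\epsilon^3)$, where $s$ is the length slack of an expander decomposition computed in every iteration. Their existential corollary is stated with $O(1/\epsilon^3)$ hops; its proof takes $s=1/\epsilon$, which gives $O(1/\epsilon^4)$. Making the strategy efficient requires the recursive decomposition algorithm of Haeupler, Hershkowitz and Tan [HHT24], which has $s=\exp(\mathrm{poly}(1/\epsilon))$. Chuzhoy's related distanced matching game [Chu23] also has an efficient recursive implementation, again with path lengths exponential in $1/\epsilon$.

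### 1.3 Our Results

**Cut-Strategy (informal, see Theorem 4.1 and Corollary 4.2).** *A cut player running in time $n^{1+O(\epsilon)}$ can force, in $O(1/\epsilon)$ iterations, a graph that routes all unit-demands and for which both the hop-length and the product of degree and congestion are $O(1/\epsilon^2)$.*

All strategies in the following table use $O(1/\epsilon)$ iterations and $n^{O(\epsilon)}$ cuts.

| Strategy | Hop-length | Degree × congestion | Time |
|---|---|---|---|
| [HHG25] | $O(1/\epsilon^3)$ as stated | $n^{O(\epsilon)}$ | existential |
| [HHG25] with [HHT24] | $\exp(\mathrm{poly}(1/\epsilon))$ | $n^{O(\epsilon)}$ | close to linear |
| This paper | $O(1/\epsilon^2)$ | $O(1/\epsilon^2)$ | $n^{1+O(\epsilon)}$, randomized |

Congestion alone can be lowered by playing many copies of a game, so we measure its product with the degree. For constant $\epsilon$, this overhead drops from polynomial to constant. Theorem 4.1 also covers the whole range of parameters, down to a game with $O(\log n)$ cuts in total.

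**Lower Bounds.** Every strategy with $n^{O(\epsilon)}$ cuts and congestion $n^{O(\epsilon)}$ needs $\Omega(1/\epsilon)$ iterations (Theorem 6.1). Moreover, the matching player can force every lazy random walk on the final graph to need $\Omega(\epsilon^{-2}/\log^2(1/\epsilon))$ steps to spread out (Theorem 6.2). The walk in our strategy spreads out in $O(1/\epsilon^2)$ steps.

**What Remains Open.** The informal statement in [HHG25] suggests hop-length $O(1/\epsilon)$, which would match the elementary counting bound. We neither prove nor refute this. Theorem 6.2 shows that routing by a lazy walk cannot achieve it, but says nothing about arbitrary flows. Also, a deterministic strategy with our parameters exists, but we do not give an efficient one.

**Techniques and Their Origins.** The entropy potential is from [KKOV07], and matching all pairs among $k$ blocks is from [HHG25]. Probing a power of the current walk with random vectors goes back to [OSVV08]. Vaughn [Vau26] uses such probes to find real-valued scores that are predictable from the start of the walk, and tracks mutual information.

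We need $\Omega(\log k)$ predictable bits per iteration. We obtain them by applying correlated sampling [Bro97, KT02] to the rows of a power of the walk. The analysis is in the spirit of the Poisson functional representation [LE18], and the fast implementation adapts sampling by random scaling from streaming algorithms [AKO11, JW18]. When the samples fail to make progress, the same samples give the routing.

## 2 Preliminaries

Graphs are undirected multi-graphs on a set $V$ of $n$ vertices, and every parallel edge has its own unit capacity. Logarithms are natural.

**Demands and Flows.** A *unit-demand* is a function $D:V\times V\to\mathbb R_{\ge0}$ whose row and column sums are at most $1$. It is *routed along $t$-hop paths with congestion $\eta$* if $D(x,y)$ units can be sent from every $x$ to every $y$, simultaneously and fractionally, over paths of at most $t$ edges, with at most $\eta$ units on each edge. We may route along walks, since these can be shortened to paths.

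**Hop-Constrained Expanders.** We use only the following consequence of [HRG22, Lemma 3.16], as quoted in [HHG25]. If $\phi<1$ and a graph routes all unit-demands along $t$-hop paths with congestion $1/(2\phi)$, then it is a $(t,2)$-hop $\phi$-expander for unit-demands.

**Tail Bounds.** An average of $m$ independent variables in $[0,1]$ deviates from its mean by $a$ in a given direction with probability at most $e^{-2ma^2}$ (Hoeffding). A binomial variable $N$ satisfies $\Pr[N\ge a]\le 2^{-a}$ for $a\ge 6\,\mathbb E N$ (Chernoff).

## 3 Entropy of Walks: Increments, Partitions, and Sampling

Let $P$ be a doubly stochastic matrix on $V$. Let $X_0,X_1,\dots$ be the Markov chain with transition matrix $P$ and uniform $X_0$, so that every $X_j$ is uniform. Define
$$H(P)=H(X_1\mid X_0)\in[0,\log n].$$
This is the average entropy of a row, and it is concave in $P$.

### 3.1 Increments

The following fact is standard; see [KV83].

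**Lemma 3.1.** *For every $J\ge1$, we have $H(P^{J+1})-H(P^J)\le(\log n)/J$.*

*Proof.* By the Markov property, $H(P^{j+1})-H(P^j)=I(X_1;X_{j+1}\mid X_0)$. By data processing, these increments are non-increasing in $j$. Their sum over $0\le j\le J$ is at most $\log n$. ∎

### 3.2 Predictable Partitions

Suppose that $k$ divides $n$. Let $\mathcal B$ be a partition of $V$ into $k$ *blocks* of size $\sigma=n/k$, and let $\beta(v)\in[k]$ be the index of the block containing $v$.

To *play* $\mathcal B$ is to request a perfect matching between every two of its blocks. Afterwards each vertex $x$ has a *partner* $\pi_U(x)$ in each block $U$, where $\pi_U(x)=x$ if $x\in U$. The map $\pi_U:V\to U$ is $k$-to-one. Let $A_{\mathcal B}$ be the transition matrix that moves a vertex to its partner in a uniformly random block. This matrix is symmetric.

Define
$$\operatorname{gain}_P(\mathcal B)=I(X_0;\beta(X_1))\in[0,\log k].$$
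The gain does not depend on the matchings.

**Lemma 3.2.** *For any matchings, $H(PA_{\mathcal B})\ge H(P)+\operatorname{gain}_P(\mathcal B)$.*

*Proof.* Let $Y$ be uniform in $[k]$ and independent of $(X_0,X_1)$, and let $X'$ be the partner of $X_1$ in block $Y$. The pair $(X',\beta(X_1))$ determines $(X_1,Y)$. Hence
$$H(P)+\log k=H(X_1,Y\mid X_0)\le H(PA_{\mathcal B})+H(\beta(X_1)\mid X_0).$$
Since $\beta(X_1)$ is uniform, the last term equals $\log k-\operatorname{gain}_P(\mathcal B)$. ∎

### 3.3 Correlated Sampling

Let $k_0\le k\le n$, where $k_0$ is a sufficiently large absolute constant, and put $w=\lceil k^{22}\log^2n\rceil$. We do not optimize constants or exponents. Given a doubly stochastic matrix $Q$, we *sample a partition from $Q$* as follows.

1. Draw independent exponential variables $\xi_{i,s}$ of mean $1$, for $i\in[w]$ and $s\in V$.
2. Give each vertex the *label* $\ell(v)=\arg\max_{i\in[w]}\sum_s Q(v,s)/\xi_{i,s}$.
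3. Sort the vertices by label, breaking ties in a fixed order, and cut the list into $k$ blocks of size $\sigma$.

This takes $w$ matrix-vector products with $Q$. A block is *pure* if all its vertices have the same label, and *impure* otherwise. Each label occupies an interval of the list, so **each label occurs in at most two impure blocks**.

The following objects appear only in the analysis. Put
$$\xi_s=w\min_i\xi_{i,s},\qquad g(s)=\arg\min_i\xi_{i,s}.$$
These variables are mutually independent. Each $\xi_s$ is exponential with mean $1$, and each $g(s)$ is uniform in $[w]$. The *center* of $v$ is
$$c(v)=\arg\min_s\ \xi_s/Q(v,s).$$
By the properties of competing exponentials, $\Pr[c(v)=s]=Q(v,s)$, and the minimum value $\tau(v)$ is exponential with mean $1$.

The next lemma says that labels behave like hashed centers. It is proved in Appendix A.

**Lemma 3.3.** *For all $v,v'\in V$:*

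1. $\Pr[\ell(v)\ne g(c(v))]\le k^{-3}/3$.
2. $\Pr[\ell(v)=\ell(v')\text{ and }c(v)\ne c(v')]\le k^{-3}$.

## 4 The Cut-Strategy for Constant-Hop Expanders

We play the game of [HHG25], starting from the empty graph. In each *iteration*, the cut player presents a list of *cuts*, which are pairs of disjoint vertex sets of equal size. The matching player returns a perfect matching for each cut, and all these edges are added, with multiplicity. The matching player is computationally unbounded and sees all random choices made so far.

### 4.1 Warm-up

The cut player maintains a walk $P$ on the matchings. Suppose first that $V$ is divided into hidden clusters and that $P$ moves each vertex to a uniform vertex of its cluster. Then all vertices of a cluster share their center and their label.

If the clusters are much smaller than $n/k$, most of them lie within one block. The start of the walk then predicts the block of its end, and playing the partition raises $H(P)$ by about $\log k$. This can happen only about $\log n/\log k$ times. If the clusters are much larger than $n/k$, most blocks are pure and lie within one cluster. Playing the partition then connects every vertex to blocks inside which $P$ already routes.

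A general walk has no such clusters, so we sample from $Q=P^J$. By Lemma 3.1, one step of $P$ changes a row of $Q$ by little in relative entropy, on average. Thus $X_0$ still confines the center of $X_1$ to a short list, which is enough to make progress on the impure blocks.

### 4.2 The General Cut-Strategy

Set
$$L=\lceil\log n/\log k\rceil,\qquad J=400L,\qquad m_0=k^4,\qquad m=k^4L .$$

> **Algorithm 1: Cut-Strategy** (for $k\ge k_0$ dividing $n$)
>
> Set $P\gets I$. Repeat at most $49L$ times:
>
> 1. Sample independent partitions $\mathcal B_1,\dots,\mathcal B_m$ from $Q=P^J$.
> 2. *(Final phase.)* If at least half of the $mk$ blocks are pure, play all $m$ partitions and stop.
> 3. *(Main phase.)* Otherwise play $\mathcal B_1,\dots,\mathcal B_{m_0}$ and set
> $$P\gets PM,\qquad\text{where } M=\tfrac12I+\tfrac1{2m_0}\textstyle\sum_{a\le m_0}A_{\mathcal B_a}.$$

The matrices $P$ and $Q$ are never formed. Only their sparse factors $M$ are stored. Running times count real arithmetic and the sampling of exponential variables at unit cost.

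**Theorem 4.1 (Main Result).** *Let $2\le k\le n$ be integers and $L=\lceil\log n/\log k\rceil$. There is a randomized cut-strategy with running time $n\,k^{O(1)}\log^6n$ that, against any matching player and with probability at least $1-1/n$, produces a graph of diameter at most $2L$ which routes every unit-demand along $t$-hop paths with congestion $\eta$. Its parameters are*

- $b=O(L)$ *(iterations),*
- $r=O(k^6L)$ *(cuts),*
- $t=O(L^2)$ *(hop-length),*
- $\Delta=O(k^5L)$ *(maximum degree), and*
- $\eta=O(L/k^5)$ *(congestion).*

*In particular, $\Delta\eta=O(L^2)$.*

**Corollary 4.2.** *For large $n$ and $\log\log n/\log n\le\epsilon\le1$, a randomized cut-strategy with running time $n^{1+O(\epsilon)}$ produces a $(t,2)$-hop $\frac12$-expander for unit-demands, where*
$$b=O(1/\epsilon),\qquad r,\Delta\le n^{O(\epsilon)},\qquad t,\ \Delta\eta=O(1/\epsilon^2).$$
*Apart from the running time, a deterministic strategy achieves the same bounds.*

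*Proof.* Take $k=\lceil n^\epsilon\rceil\ge\log n$. Then $L=O(1/\epsilon)$ and $\eta\le1$. For the last claim, fix the bounds as the winning condition. This gives a finite game of perfect information. Theorem 4.1 shows that the matching player has no winning strategy, so the cut player has one. ∎

In applications the matchings are often incomplete. The cut player can then complete them arbitrarily with *virtual* edges.

**Corollary 4.3 (Partial Matchings).** *Suppose the strategy succeeds and at most an $\alpha$-fraction of the final edges are virtual. Then there is a set $V'$ of at least $(1-O(\alpha L^2))n$ vertices such that the real edges route every unit-demand on $V'$ along $2t$-hop paths with congestion $4\eta$.*

*Proof.* Route the uniform demand $D\equiv1/n$ and discard all paths that use a virtual edge. This loses at most $\alpha n\Delta\eta/2=O(\alpha L^2n)$ flow. Let $a(x,u)\le1/n$ be the surviving flow from $x$ to $u$, and let $V'=\{x:\sum_ua(x,u)\ge3/4\}$. Markov's inequality gives the size bound.

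For $x,y\in V'$ we have $\sum_u\min\{a(x,u),a(y,u)\}\ge1/2$. Route from $x$ to $y$ through each $u$ in proportion to this minimum. The surviving flow out of a vertex is used with factor at most $2$ for its outgoing demand and at most $2$ for its incoming demand. ∎

## 5 Proofs and Analysis

Section 5.1 shows that Algorithm 1 reaches its final phase. Section 5.2 constructs the routing. Section 5.3 combines the two and removes the assumptions on $k$.

### 5.1 Main Phase

Let $\operatorname{imp}(\mathcal B)$ be the fraction of blocks of $\mathcal B$ that are impure.

**Lemma 5.1 (Impure blocks are predictable).** *If $P$ is doubly stochastic and $\mathcal B$ is sampled from $Q=P^J$, then*
$$\mathbb E\operatorname{gain}_P(\mathcal B)\ \ge\ \tfrac12\left(\mathbb E\operatorname{imp}(\mathcal B)-\tfrac1{20}\right)\log k-\log2 .$$

*Proof.* Let $R=P^{J+1}$. Draw $(X_0,X_1)$ independently of the variables $\xi_{i,s}$, and put $S=c(X_1)$. Then $(X_0,X_1,S)$ has the law of $(X_0,X_1,X_{J+1})$. Define
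$$\operatorname{List}(u)=\{s:\xi_s\le k^{1/4}R(u,s)\},\qquad Z=\log\frac{Q(X_1,S)}{R(X_0,S)} .$$
We have $\mathbb E|\operatorname{List}(u)|\le k^{1/4}$ for every $u$. By Lemma 3.1, $\mathbb EZ=H(R)-H(Q)\le(\log k)/400$. Also $\mathbb E\max\{-Z,0\}\le\mathbb Ee^{-Z}\le1$. Therefore $\mathbb E\max\{Z,0\}\le(\log k)/400+1$.

Markov's inequality and Lemma 3.3 now give the following bounds.

| Event | Probability of failure, at most |
|---|---|
| $Z\le\frac18\log k$ | $1/50+8/\log k$ |
| $\tau(X_1)\le k^{1/8}$ | $k^{-1/8}$ |
| $\lvert\operatorname{List}(X_0)\rvert\le\sqrt k/2$ | $2k^{-1/4}$ |
| $\ell(X_1)=g(S)$ | $k^{-3}$ |

For $k\ge k_0$, all four events hold with probability at least $19/20$. The first two imply
$$\xi_S=\tau(X_1)\,Q(X_1,S)\le k^{1/4}R(X_0,S),$$
that is, $S\in\operatorname{List}(X_0)$.

If $|\operatorname{List}(u)|\le\sqrt k/2$, let $F(u)$ be the set of indices of impure blocks in which a label from $g(\operatorname{List}(u))$ occurs. Otherwise let $F(u)=\emptyset$. A label occurs in at most two impure blocks, so $|F(u)|\le\sqrt k$. If the four events hold and $X_1$ lies in an impure block, then $\beta(X_1)\in F(X_0)$.

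Now condition on all $\xi_{i,s}$, which fixes $\mathcal B$ and $F$. Let $q$ be the conditional probability that $\beta(X_1)\in F(X_0)$. Since $X_1$ is uniform, we have shown that $\mathbb Eq\ge\mathbb E\operatorname{imp}(\mathcal B)-1/20$. Revealing first whether $\beta(X_1)\in F(X_0)$ gives
$$H(\beta(X_1)\mid X_0)\le\log2+q\log\sqrt k+(1-q)\log k.$$
Thus $\operatorname{gain}_P(\mathcal B)\ge\frac q2\log k-\log2$. Taking expectations completes the proof. ∎

**Lemma 5.2.** *Algorithm 1 reaches its final phase with probability at least $1-n^{-3}$.*

*Proof.* Say that an iteration *fails* if it does not stop and the average gain of $\mathcal B_1,\dots,\mathcal B_{m_0}$ is below $(\log k)/24$. Condition on the history before the iteration.

If $\mathbb E\operatorname{imp}(\mathcal B)<1/4$, the iteration stops except with probability $e^{-m/8}$, by Hoeffding's inequality. Otherwise, Lemma 5.1 gives an expected gain of at least $\frac1{10}\log k-\log2\ge\frac1{12}\log k$. The average gain is then below $(\log k)/24$ with probability at most $e^{-m_0/288}$. In both cases the iteration fails with probability at most $k^{-100}$.

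By concavity and Lemma 3.2,
$$H(PM)\ge H(P)+\frac1{2m_0}\sum_{a\le m_0}\operatorname{gain}_P(\mathcal B_a).$$
So $H(P)$ never decreases, and it grows by at least $(\log k)/48$ in each iteration that neither stops nor fails. As $H(P)\le\log n$, there are at most $48L$ such iterations. If none of the $49L$ iterations stops, at least $L$ of them fail. This has probability at most $2^{49L}k^{-100L}\le n^{-3}$. ∎

### 5.2 Final Phase

#### 5.2.1 Routing Through Centers

Consider an iteration with matrix $Q$. For a partition freshly sampled from $Q$, define
$$p_s(v,v')=\Pr[\,v,v'\text{ lie in the same block and }c(v)=c(v')=s\,],\qquad p(v,v')=\sum_sp_s(v,v').$$
We allow $v=v'$.

**Lemma 5.3.** *The edges of the earlier iterations route the demand $D^*=p/\sigma$ along $O(L^2)$-hop paths with congestion $O(L/k^5)$.*

*Proof.* Put one unit on every vertex and run the walk $Q$, which consists of at most $49LJ$ steps of the form $M$. This routes the demand $Q$. Every vertex holds exactly one unit at all times. Hence a step $M$ sends $1/(2m_0k)$ in each direction over each edge added in its iteration, and uses no other edge. Each $M$ occurs $J$ times, so the congestion is at most $J/(m_0k)=O(L/k^5)$.

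To route $D^*$, send $p_s(v,v')/\sigma$ from $v$ through $s$ to $v'$. The block of $v$ has $\sigma$ vertices, so
$$\sum_{v'}p_s(v,v')\le\sigma\Pr[c(v)=s]=\sigma\,Q(v,s).\tag{1}$$
The first halves of the routes therefore form a demand of at most $Q$. By symmetry, so do the reversed second halves. ∎

Let $N(v,v')$ be the number of partitions among $\mathcal B_1,\dots,\mathcal B_m$ in which $v$ and $v'$ share a pure block.

**Lemma 5.4.** *With probability at least $1-n^{-3}$, in every iteration and for all $v,v'$,*
$$N(v,v')\le6m\,\big(p(v,v')+k^{-3}\big).\tag{2}$$

*Proof.* Given the history, $N(v,v')$ is binomial. Vertices in a common pure block have the same label, so its mean is at most $m(p(v,v')+k^{-3})$ by Lemma 3.3. By Chernoff's bound, (2) fails with probability at most $2^{-6mk^{-3}}=2^{-6kL}\le n^{-6}$. Take a union bound over $n^2$ pairs and $49L\le n$ iterations. ∎

#### 5.2.2 Routing Through Pure Blocks

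From now on, consider the final iteration and assume (2). Let $\mathcal U$ be the family of its pure blocks, counted with multiplicity, so that $|\mathcal U|\ge mk/2$.

- Vertices $v,v'$ are *close* if $p(v,v')\ge k^{-3}$, and *far* otherwise.
- A vertex $v\in U$ is *bad for* $U\in\mathcal U$ if more than $\sigma/3$ vertices of $U$ are far from $v$.
- A vertex $x\in V$ is *lucky* if $\pi_U(x)$ is bad for $U$ for at most a third of the blocks $U\in\mathcal U$.

By (2), close pairs have $N(v,v')\le12m\,p(v,v')$, and far pairs have $N(v,v')\le12mk^{-3}$.

**Lemma 5.5.** *Every unit-demand between lucky vertices can be routed along $O(L^2)$-hop paths with congestion $O(L/k^5)$.*

*Proof.* For lucky $x$ and $y$, there are at least $|\mathcal U|/3\ge mk/6$ blocks $U$ for which neither $\pi_U(x)$ nor $\pi_U(y)$ is bad. Choose one of them uniformly. At least $\sigma/3$ vertices $u\in U$ are close to both partners. Choose one of these uniformly, and route
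$$x\to\pi_U(x)\rightsquigarrow u\rightsquigarrow\pi_U(y)\to y .$$

A vertex sends at most $6/(mk)$ to its partner in any one block, and receives at most as much. So the edges of the final phase carry $O(1/(mk))$.

Since $\pi_U$ is $k$-to-one, at most $6/m$ flow enters $U$ at a given vertex $v$. At most $18/(m\sigma)$ of it continues to a given $u$, and only if $u$ is close to $v$. Summed over all blocks, the demand from $v$ to $u$ is at most
$$\frac{18\,N(v,u)}{m\sigma}\le216\,D^*(v,u).$$
The same bound holds for the segments leaving $u$. Lemma 5.3 routes both. ∎

The matching player can make some vertices unlucky. However, no vertex is bad often, so following bad partners disperses flow quickly.

**Lemma 5.6.** *All vertices can simultaneously send one unit each to the lucky vertices, along $L$-hop paths with congestion $O(1/(mk))$, such that every lucky vertex receives at most $4$ units.*

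*Proof.* The number of blocks for which a fixed vertex $v$ is bad is at most
$$\frac3\sigma\sum_{v'\text{ far from }v}N(v,v')\le\frac{3k}n\cdot n\cdot\frac{12m}{k^3}=\frac{36m}{k^2}.$$

Consider the following process, which stops at lucky vertices. At an unlucky vertex $x$, it chooses uniformly a block $U$ for which $\pi_U(x)$ is bad, and moves to $\pi_U(x)$. Each block is chosen with probability at most $6/(mk)$. Since $\pi_U$ is $k$-to-one, the transition probabilities into a fixed vertex sum to at most
$$\frac{36m}{k^2}\cdot k\cdot\frac6{mk}=\frac{216}{k^2}\le\frac1k .$$

Start one unit at every vertex. By induction, the mass that reaches a given vertex with its $j$-th move is at most $k^{-j}$. The total mass that makes more than $L$ moves is thus at most $nk^{-L-1}\le1/2$. Discard it, and rescale the remaining mass of each source to one unit. This costs a factor of at most $2$.

The total mass visiting any vertex is now at most $2\sum_{j\ge0}k^{-j}\le4$. Consequently every edge carries at most $24/(mk)$ in each direction. ∎

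### 5.3 Proof of Theorem 4.1

Suppose first that $k\ge k_0$ and that $k$ divides $n$. Run Algorithm 1. With probability at least $1-2n^{-3}$, it reaches the final phase and (2) holds.

**Hop-Length and Congestion.** Given a unit-demand, move the two endpoints of every unit independently to lucky vertices, using Lemma 5.6. What remains is at most four times a unit-demand between lucky vertices, which Lemma 5.5 routes. This gives $t=O(L^2)$ and $\eta=O(L/k^5)$.

**Number of Cuts and Maximum Degree.** At most $49Lm_0+m=50k^4L$ partitions are played. Each consists of $\binom k2$ cuts and adds $k-1$ to every degree.

**Running Time.** A product with $Q$ costs $O(J\cdot nk^5L)$ operations, and there are $O(Lmw)$ such products. The total is $O(nk^{31}L^4\log^2n)$, which dominates the other work.

**General $k$.** If $k$ does not divide $n$, set aside a set $T$ of $n\bmod k$ vertices. Run the strategy on the remaining vertices, of which there are at least $\max\{k,n/2\}$. Fix a set $T'$ of $|T|$ remaining vertices and present the cut $(T,T')$ $k^5$ times. Splitting the demand of $T$ evenly over these matchings has congestion $O(k^{-5})$ and adds two hops. It leaves at most twice a unit-demand on $V\setminus T$.

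If $k<k_0\le n$, use $k_0$ in place of $k$. If $n<k_0$, request all edges. Only constants change.

**Diameter.** Fix sets $V=V_0\supseteq\dots\supseteq V_L$ with $|V_i|=\lceil n/k^i\rceil$. In one more iteration, split each $V_{i-1}\setminus V_i$ into fewer than $k$ sets of size at most $|V_i|$, and match each of them to a subset of $V_i$. Every vertex is then within $L$ hops of the single vertex of $V_L$. This adds fewer than $kL$ cuts. ∎

## 6 Lower Bounds

In a graph of maximum degree $\Delta\ge2$, a ball of radius $j$ has at most $2\Delta^j$ vertices. Half of the uniform demand must therefore travel more than $\log(n/4)/\log\Delta$ hops, over at most $n\Delta/2$ edges. So both $t$ and $\Delta\eta$ are $\Omega(1/\epsilon)$ when $\Delta=n^{O(\epsilon)}$. The next two bounds use the power of the matching player.

### 6.1 Number of Iterations

**Theorem 6.1.** *For every $b\ge1$ there is a matching player such that, after any play with at most $b$ iterations and $r$ cuts in total, routing the uniform demand requires congestion at least $\lfloor(n/2)^{1/b}\rfloor/(4r^2)$. In particular, $r,\eta\le n^{O(\epsilon)}$ forces $b=\Omega(1/\epsilon)$.*

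*Proof.* We use the Steinitz lemma [GS80]: for any norm on $\mathbb R^q$, vectors of norm at most $1$ that sum to zero can be ordered so that every prefix sum has norm at most $q$.

Let $K=\lfloor(n/2)^{1/b}\rfloor$. Starting from singletons, the matching player maintains after iteration $i$ a partition of $V$ into $\lceil n/K^i\rceil$ clusters of size at most $K^i$.

Suppose iteration $i$ presents the cuts $(S_1,T_1),\dots,(S_q,T_q)$. Assign to each cluster $C$ the vector $(|C\cap S_j|-|C\cap T_j|)_{j\le q}$. These vectors sum to zero and have $\ell_\infty$-norm at most $K^{i-1}$. Order the clusters by the Steinitz lemma and merge them in consecutive groups of $K$, the last possibly smaller. The vector of each new cluster has norm at most $2qK^{i-1}$.

For every cut, match as many pairs as possible inside the new clusters, and match the rest arbitrarily. At most $qK^{i-1}\lceil n/K^i\rceil\le2qn/K$ edges of each matching join different clusters.

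In total, at most $2r^2n/K$ edges join different final clusters. These clusters have size at most $n/2$, so at least $n/2$ units of the uniform demand must use those edges. ∎

### 6.2 Hop-Length of Lazy Walks

A *lazy walk* with $t$ steps on a graph is a Markov chain $X_0,\dots,X_t$ with uniform $X_0$ and symmetric transition matrices $M_1,\dots,M_t$. Each matrix has diagonal entries at least $1/2$ and is otherwise supported on edges. The matrices may differ from step to step and may be chosen after the game.

With $W=M_1\cdots M_t$, we say that the walk *$K$-spreads* if
$$\Pr[\,W(X_0,X_t)\le K/n\,]\ge1/6 .$$
For large $K$, this is much weaker than mixing.

**Theorem 6.2.** *Let $r\ge\log n$, and suppose that $\lambda=\log n/\log r$ exceeds a sufficiently large constant. There is a matching player such that, after any play with at most $r$ cuts, every lazy walk that $r$-spreads has $\Omega(\lambda^2/\log^2\lambda)$ steps.*

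Like Sherman [She09], we let the matching player match nearby points of a geometric space. Our space is a flat torus of the kind studied by Khot and Naor [KN06]. We first prove a time-inhomogeneous form of the Markov type inequality [Bal92], which is close to Gao's bound for products of projections [Gao15].

**Lemma 6.3.** *For every lazy walk and every antisymmetric $\omega:V\times V\to\mathbb R^d$,*
$$\mathbb E\Big\|\sum_{j=1}^t\omega(X_{j-1},X_j)\Big\|^2\le2\sum_{j=1}^t\mathbb E\|\omega(X_{j-1},X_j)\|^2 .$$

*Proof.* It suffices to treat $d=1$. Let $S_j$ be the $j$-th partial sum and let $f_j(v)=\mathbb E[S_j\mid X_j=v]$. Fix $j$, and write
$$x=X_{j-1},\quad y=X_j,\quad f=f_{j-1},\quad \omega=\omega(x,y),\quad \psi=f(x)+\omega-f(y).$$
The pair $(x,y)$ is exchangeable, and both $\omega$ and $\psi$ are antisymmetric in it. By the Markov property,
$$\mathbb ES_j^2-\mathbb ES_{j-1}^2=2\mathbb E[f(x)\omega]+\mathbb E\omega^2=\mathbb E[(f(x)-f(y))\omega]+\mathbb E\omega^2=\mathbb E[\omega\psi].$$

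Next, $f_j(y)=f(y)+\mathbb E[\psi\mid y]$, and $2\mathbb E[f(y)\psi]=\mathbb E[(f(y)-f(x))\psi]=\mathbb E[(\omega-\psi)\psi]$. Given $y$, laziness makes $\psi$ vanish with probability at least $1/2$. By Cauchy–Schwarz, $\mathbb E[\mathbb E[\psi\mid y]^2]\le\frac12\mathbb E\psi^2$. Hence
$$\mathbb Ef_j(X_j)^2-\mathbb Ef_{j-1}(X_{j-1})^2\le\mathbb E[\omega\psi]-\tfrac12\mathbb E\psi^2 .$$

So $\mathbb ES_j^2+\mathbb Ef_j(X_j)^2$ starts at zero and grows in step $j$ by at most $\mathbb E[2\omega\psi-\psi^2/2]\le2\mathbb E\omega^2$. ∎

*Proof of Theorem 6.2.* We use two classical facts.

- For every $d$ there is a self-dual lattice $\Lambda\subset\mathbb R^d$ whose non-zero vectors have length $\Omega(\sqrt d)$ (Conway–Thompson; see [MH73, Chapter II]).
- In a compact connected Riemannian manifold with first non-zero Laplace eigenvalue $\mu$, any two sets of normalized volume at least $a\le1/2$ are at distance $O(\log(1/a)/\sqrt\mu)$ [GM83].

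**The Space.** Let $d=\lfloor\log n/(2\log\lambda)\rfloor$, so that $(\log r)/d\le4(\log\lambda)/\lambda$. The torus $\mathbb R^d/\Lambda$ has volume $1$. Its eigenvalue $\mu$ is $4\pi^2$ times the squared length of a shortest non-zero dual vector, so $\mu=\Omega(d)$. Thus, for a suitable constant $C\ge1$, sets of volume at least $1/(2r^3)$ are at distance less than
$$\theta=C\log r/\sqrt d .$$
Since $\lambda$ is large, $\theta$ is smaller than both $\sqrt d/20$ and the length of every non-zero lattice vector.

Take a maximal $\theta$-separated set of points. The Voronoi cell of each point lies within distance $\theta$ of it and contains a Euclidean ball of radius $\theta/2$. That ball contains a cube of side $\theta/\sqrt d\ge1/\lambda$, so every cell has volume at least $\lambda^{-d}\ge1/n$. By rounding, we can place the $n$ vertices on the points so that a cell of volume $a$ holds at most $2an$ vertices.

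**The Matching Player.** Any $n/r^3$ vertices occupy cells of total volume at least $1/(2r^3)$. So any two sets of at least $n/r^3$ vertices contain a pair at distance at most $3\theta$. Given a cut, the player greedily matches such pairs until fewer than $n/r^3$ vertices remain on each side. It matches the rest by arbitrary *long* edges. At most $2n/r^2$ vertices are ever incident to a long edge.

**The Walk.** For vertices at distance at most $3\theta$, let $\omega(x,y)$ be a shortest vector representing the displacement from $x$ to $y$, chosen antisymmetrically. For other pairs let $\omega=0$. If $W(X_0,X_t)\le r/n$, then one of three events occurs.

1. *The walk uses a long edge.* Every $X_j$ is uniform, so this has probability at most $2t/r^2$.
2. *It uses no long edge and ends farther than $\sqrt d/20$ from its start.* By Lemma 6.3 and Markov's inequality, this has probability $O(t\theta^2/d)=O(t\log^2\lambda/\lambda^2)$.
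3. *It ends within $\sqrt d/20$ of its start, and $W(X_0,X_t)\le r/n$.* The cells of all vertices that near to $X_0$ lie in a ball of radius $\sqrt d/10$. This ball has volume at most $(2\pi e/100)^{d/2}\le2^{-d}$, so there are at most $2n2^{-d}$ such vertices. The event has probability at most $2r2^{-d}\le2/r^2$.

Since $r\ge\lambda$, these probabilities sum to $O((t+1)\log^2\lambda/\lambda^2)$. For a walk that $r$-spreads, the sum is at least $1/6$. ∎

For $k\ge\log n$, Algorithm 1 presents $k^{O(1)}$ cuts. The next statement therefore shows that Theorem 6.2 is tight up to the factor $\log^2\lambda$.

**Proposition 6.4.** *With probability at least $1-1/n$, the matrix $Q$ of the final iteration of Algorithm 1 is that of a lazy walk with $O(L^2)$ steps which $20k$-spreads.*

*Proof.* The factors $M$ are symmetric and lazy. An iteration in which the expected fraction of pure blocks is below $1/4$ stops with probability at most $e^{-m/8}$. By Lemma 5.2 and a union bound, we may assume that the algorithm stops in an iteration where this expectation is at least $1/4$. Lemma 3.3 then gives
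$$\frac1{n\sigma}\sum_{v,s}\sum_{v'}p_s(v,v')\ge\frac14-\frac1{k^2}.$$

At most $n\sigma/20$ pairs $(v,s)$ have $Q(v,s)>20k/n$. For each of them, $\sum_{v'}p_s(v,v')\le\sum_{v'}Q(v',s)=1$. Together they contribute at most $1/20$ to the left side. By (1), the other pairs satisfy $\frac1n\sum Q(v,s)\ge\frac14-k^{-2}-\frac1{20}\ge\frac16$. ∎

## A Labels Are Hashed Centers

*Proof of Lemma 3.3.* Fix $v$ and let $\alpha=k^{-3}/12$. Write
$$y_{i,s}=Q(v,s)/\xi_{i,s},\qquad \mu_i=\max_sy_{i,s},\qquad\rho_i=\sum_sy_{i,s}-\mu_i .$$
The label $\ell(v)$ maximizes $\mu_i+\rho_i$, whereas $g(c(v))$ maximizes $\mu_i$. We show that the gap between the two largest $\mu_i$ is likely to exceed every $\rho_i$.

**The Gap.** The variables $1/\mu_i$ are independent exponentials of mean $1$. Let $T_1<T_2$ be the two smallest. Then $T_2-T_1$ is exponential with rate $w-1$, and $\mathbb ET_2\le3/w$. Except with probability $2\alpha$, we have $T_2-T_1\ge\alpha/w$ and $T_2\le3/(\alpha w)$. In that case
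$$\frac1{T_1}-\frac1{T_2}\ge\frac{T_2-T_1}{T_2^2}\ge\frac{\alpha^3w}9 .$$

**The Remainders.** Let $\mathcal E$ be the event that all $\xi_{i,s}$ are at least $\alpha/(nw)$. It fails with probability at most $\alpha$. For an exponential variable $\xi$ of mean $1$,
$$\Gamma:=\mathbb E\big[\xi^{-1}\mathbf 1\{\xi\ge\alpha/(nw)\}\big]\le1+\log(nw/\alpha)=O(\log n),$$
where we used $k\le n$. For every $s$ we have $\sum_{s'\ne s}y_{i,s'}\ge\rho_i$, and hence $\rho_i^2\le\sum_{s\ne s'}y_{i,s}y_{i,s'}$. By independence, $\mathbb E[\rho_i^2\mathbf 1_{\mathcal E}]\le\Gamma^2$. Markov's inequality and a union bound give
$$\Pr\big[\mathcal E\text{ and }\max_i\rho_i\ge\alpha^3w/9\big]\le\frac{81\,\Gamma^2}{\alpha^6w}\le\alpha .$$
The last inequality holds for $k\ge k_0$, because $81\Gamma^2\alpha^{-7}=O(k^{21}\log^2n)$.

Altogether, $\ell(v)=g(c(v))$ except with probability $4\alpha=k^{-3}/3$. This proves the first claim.

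For the second claim, recall that $g$ is independent of the centers. Therefore $\Pr[c(v)\ne c(v')\text{ and }g(c(v))=g(c(v'))]\le1/w\le k^{-3}/3$. Adding the failure probabilities of the first claim for $v$ and $v'$ gives $k^{-3}$. ∎

## B Overview of Parameters

| Parameter | Description | Used for |
|---|---|---|
| $k$ | blocks per partition | entropy gain $\Omega(\log k)$ (Lemma 5.2) |
| $L=\lceil\log n/\log k\rceil$ | plays the role of $1/\epsilon$ | at most $49L$ iterations of Algorithm 1 |
| $J=400L$ | power of the walk | entropy increment at most $(\log k)/400$ (Lemma 5.1) |
| $w=\lceil k^{22}\log^2n\rceil$ | number of labels | labels agree with hashed centers (Lemma 3.3) |
| $m=k^4L$ | partitions sampled per iteration | concentration for all pairs (Lemma 5.4) |
| $m_0=k^4$ | partitions played in a main iteration | both phases add degree $O(k^5L)$ |
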